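\documentclass[aps,prl,onecolumn]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Comment on the eigenfunction phase of stochastic oscillators: failure with a single rhythm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thomas and Lindner define the phase of a stochastic oscillator as the argument of the slowest complex eigenfunction of the backward operator. Pikovsky showed that this can select the wrong one of two independent rotations, and they replied that the mean-return-time phase is then ambiguous too. I prove that the definition also fails when there is no such ambiguity. There are polynomial planar oscillators with one limit cycle and additive isotropic noise whose deterministic and mean-return-time phases coincide exactly, and which meet all criteria of robust oscillation, while the slowest mode has nearly any prescribed frequency above the true one, or winds any prescribed number $k\ge2$ of times around the cycle. In a second example the vector field is fixed, and the eigenfunction phase tends to $k$ times the classical phase as the noise vanishes.
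\end{abstract}

\maketitle

Every point in the basin of a hyperbolic stable limit cycle eventually moves in step with one point of the cycle. This assigns to it an asymptotic phase $\Theta$, whose level sets are the isochrons. Two extensions to noisy systems are in use. Schwabedal and Pikovsky \cite{SP} look for sections with a constant mean return time; in the plane this is a uniquely solvable boundary value problem on an annulus \cite{CLT}. Thomas and Lindner \cite{TL} start from the backward Fokker--Planck operator $\cL$. They call a system robustly oscillatory if (i) its slowest nontrivial eigenvalues are a complex pair $\lambda_1,\bar\lambda_1$, (ii) the quality factor $|\im\lambda_1/\re\lambda_1|$ is large, and (iii) all other nontrivial eigenvalues satisfy $\re\lambda\le2\re\lambda_1$. Their phase is the argument of the eigenfunction $Q_1$ of $\lambda_1$, and it is stated to reduce to $\Theta$ for vanishing noise.

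Pikovsky \cite{P} gave a three-dimensional example with two independently rotating angles, in which $\arg Q_1$ is the less noisy angle, whether or not that angle runs along the cycle. The reply \cite{Reply} objected that the transversal angle is artificially decoupled from the radius, and that with two coexisting rhythms the return-time phase is equally ambiguous. The two phases have since been compared for planar oscillators \cite{PLT}, and conditions (i)--(iii) remain the working hypothesis of the theory \cite{PGTL}. I know of no earlier example with a single rotation in which these conditions hold and $\arg Q_1$ is wrong.

Here I give two such examples. They exploit phase slips of an almost fixed size, which destroy the coherence of the fundamental harmonic and spare a higher one. The first example is the planar system
\[
\dot z=\bigl[i+(1-|z|^2)\,h(z)\bigr]z,\qquad z=re^{i\theta},
\]
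with a real function $h$. For $h=1$ this is the Stuart--Landau oscillator. For every $h$ one has $\dot\theta=1$, so $\Theta=\theta$ in the basin of the cycle $r=1$.

Add independent white noises of equal intensity $\e$ to $\re z$ and $\im z$. In It\^o form,
\begin{equation}\label{sde}
dr=\Bigl[r(1-r^2)h+\frac{\e}{r}\Bigr]dt+\sqrt{2\e}\,dW_r,\qquad
d\theta=dt+\frac{\sqrt{2\e}}{r}\,dW_\theta ,
\end{equation}
and $\cL=\e\Delta+r(1-r^2)h\,\partial_r+\partial_\theta$. Thus $\cL\theta=1$ and $\partial_r\theta=0$. On any annulus $r_-\le r\le r_+$ with reflecting walls, $\theta_t-t$ is a martingale with bounded variance rate, and the mean time of a full turn is $2\pi$ from every point. So the return-time phase is also exactly $\theta$, for all $h$ and $\e$.

Now consider the eigenvalue problem $\cL Q=\lambda Q$ for bounded functions $Q$.

\medskip\noindent\textbf{Theorem 1.} \emph{Fix an integer $k\ge1$, a real number $q$ with $k<q\le2k$, and a constant $C>4q^2$ not of the form $q^2n^2$, $n\in\Z$. Put $p=1-k/q$. For every sufficiently small $\e>0$ there is a real polynomial $h$ in $\re z,\im z$ with the following properties.}
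\begin{enumerate}
\item \emph{Without noise, the origin is an unstable focus, and the unit circle is a hyperbolic limit cycle that attracts all other points.}
\item \emph{The eigenvalues of $\cL$ with $\re\lambda\ge-C\e$ are algebraically simple. There is one for each integer $n$ with $q^2n^2<C$, there are no others, and}
\[
|\lambda_n-(iqn-\e q^2n^2)|\le\e^2 .
\]
\item \emph{Suitably normalized, $Q_1$ satisfies $|Q_1(e^{i\theta})-e^{ik\theta}|\le7p$ for all $\theta$.}
\end{enumerate}

Conditions (i)--(iii) therefore hold with a wide margin. The quality factor is about $1/(q\e)$, the next modes decay about four times faster, and the slow spectrum is a single parabola, as for diffusion on a ring. Nevertheless the frequency of the slowest mode is $q$, which can be any real number above the true frequency $1$. If $p<1/7$, then $\arg Q_1$ winds $k$ times along the cycle, so for $k\ge2$ it is not even a coordinate there.

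Two is the lowest dimension in which a nondegenerate diffusion can have such a winding. For a diffusion on a circle with smooth coefficients, every nonzero real combination of the first nontrivial pair of eigenfunctions has exactly two zeros, both simple \cite{AF}. Applied to $\re(e^{i\alpha}Q_1)$ for all $\alpha$, this shows that $Q_1$ has no zeros and that its argument turns monotonically, once.

The proof of Theorem 1 reduces (\ref{sde}) to a one-dimensional diffusion with jumps from the boundary. Such processes and their renewal structure are studied in \cite{BP,KW}.

\medskip\noindent\emph{The vector field.} Put
\[
\ell=2\pi/k,\qquad a=2\pi/q,\qquad \delta=\ell-a=p\ell\le a,\qquad A=a+\ell\Z,\qquad B=\ell\Z .
\]
The noisy trajectory will fall to a small radius $\rho$ at the angles $A$ and return to the cycle at the angles $B$.

For small $\rho>0$ choose smooth functions $h_0(r)$ and $h_A(r)$ that equal $1$ for $r\le\rho/2$ and for $r\ge2$. Let $h_0$ be negative on $(\rho,1/2)$, let $h_A$ be negative on $(\rho,1)$, and let each be positive outside the closure of its interval. Let also $h_0=1$ for $r\ge3/4$. Take smooth $\ell$-periodic cutoffs $\chi_A(\theta),\chi_B(\theta)\in[0,1]$, equal to $1$ within distance $\rho^2$ of $A$ and $B$ respectively, and to $0$ beyond distance $2\rho^2$. Their supports are disjoint. Set
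\begin{equation}\label{h}
h=MH,\qquad H=(1-\chi_A-\chi_B)\,h_0+\chi_Ah_A+\chi_B .
\end{equation}

This smooth $h$ has property 1 when $M$ is large. The origin has eigenvalues $M\pm i$. Without noise, $y=r^{-2}-1$ obeys $\dot y=-2MHy$. On the unit circle $H\ge0$ and $H\not\equiv0$, so the cycle is hyperbolic and stable. Consider the map of radii from $\theta=\rho^2$ to $\theta=\ell+\rho^2$. By the sign of $H$, it decreases every $r>1$, increases every $r\in(0,\rho)$, and orbits starting in $[\rho,1)$ stay there. On the last stretch, of length $2\rho^2$, we have $H=1$, and $y$ is multiplied by $\gamma=e^{-4M\rho^2}$. Hence for $r\in[\rho,1)$ the map decreases $y$ if its initial value $y_0$ exceeds $\gamma/\rho^2$. Otherwise use $\dot y\le cMy^2$, which holds with $c$ independent of $M$ because $H\ge0$ at $r=1$. For large $M$ a value $y_0\le\gamma/\rho^2$ at most doubles in time $\ell$, so the final value is at most $2\gamma y_0<y_0$. Thus all nonzero orbits tend to $r=1$.

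\medskip\noindent\emph{The excursions.} Let $\sigma$ be the first time at which $r=\rho$, and $\tau$ the first time after $\sigma$ at which $r=1$. The angle $\theta_t$ is followed continuously on the real line. A subscript $\theta$ on $\E$ means a start on the unit circle at that angle.

The limiting model is as follows. Run $Y_t=\theta+t+\sqrt{2\e}\,W_t$ until the first time $T$ at which it lies in $A$, and write $Y_T=b-\delta$ with $b\in B$. Then, independently, put $Z=b$ with probability $1-p$ and $Z=b-\ell$ with probability $p$.

\medskip\noindent\textbf{Lemma.} \emph{Fix $\e>0$ and let $\rho=1/N$. There are polynomials $h_N$, invariant under rotation by $\ell$, such that for large $N$ property 1 holds and:}
\begin{enumerate}
\item[(a)] \emph{$\E_z e^{\tau/(10\ell)}$ is bounded by an absolute constant, for all starting points $z$.}
\item[(b)] \emph{If $\theta_N\to\theta$, the law of $(\tau,\theta_\tau)$ started from $\theta_N$ tends weakly to the law of $(T,Z)$ started from $\theta$.}
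\item[(c)] \emph{For each $\eta>0$ there is $s_0>0$ such that, for all large $N$, $|\theta|\le s_0$ and $0\le s\le s_0$, the law of $(\tau+s,\theta_\tau)$ started from $\theta$ is within $\eta$ in total variation of the law of $(\tau,\theta_\tau)$ started from $0$.}
\end{enumerate}

\noindent\emph{Proof.} First take $h$ from (\ref{h}), and write $G=r(1-r^2)H$. Two facts hold for fixed $N$ as $M\to\infty$.

The first is that the path does not move against the radial drift. Suppose $G$ has a strict sign for $0<r_1\le r\le r_2$ and $\theta$ in a closed periodic set. Crossing $[r_1,r_2]$ against this sign during $[s,t]$, with $\theta$ in that set, requires
\[
\sqrt{2\e}\,|W_r(t)-W_r(s)|\ge r_2-r_1+cM(t-s)
\]
for some $c>0$ and all large $M$. By uniform continuity of $W_r$, the probability that this happens within $[0,N]$ tends to zero.

The second is that transport along the special rays is fast. Where $\chi_A=1$ or $\chi_B=1$, the radial equation is autonomous. For these two one-dimensional diffusions, the mean time to descend to $\rho$, respectively to ascend to $1$, is at most
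\[
\frac1\e\iint\frac{r_2}{r_1}\exp\Bigl(\frac M\e\int_{r_1}^{r_2}G\,dr\Bigr)dr_1\,dr_2 .
\]
The domain is $\rho<r_1<r_2$ in the first case and $0<r_2<r_1<1$ in the second. The integral is finite, since $G\sim-r^3$ at infinity. The exponent is negative, so the integral tends to zero.

Choose $M=M_N\ge N$ so large that these mean times are below $\rho^8$ and that, with probability at least $1-1/N$, none of the following strips is crossed against the drift before time $N$:
\begin{itemize}
\item $[\rho/2,3\rho/4]$ and $[2,3]$, at any angle;
\item $[1-2\rho,1-\rho]$ and $[1+\rho,1+2\rho]$, at angular distance at least $2\rho^2$ from $A$;
\item $[3\rho/2,2\rho]$, at angular distance at least $2\rho^2$ from $B$.
\end{itemize}
Unless a probability is given, statements about paths below hold with probability tending to one, uniformly in the starting point.

Suppose that $\rho\le r\le3$ and the angle has come within $2\rho^2$ of a ray of $A$. While $\rho/2\le r\le3$, the martingale part of $\theta$ is a Brownian motion run at a rate between $2\e/9$ and $8\e/\rho^2$. In time $\rho^3$ its quadratic variation is much larger than $\rho^4$ but tends to zero, and the drift contributes only $\rho^3$. So within this time the angle hits the ray and moves by $o(1)$, unless $\sigma$ comes first. For a further time $\rho^7$ it stays within $\rho^2$ of the ray, because the quadratic variation is $O(\rho^5)$. This is long enough for the radius to descend to $\rho$. Hence $\sigma$ occurs after a time $o(1)$ and an angular displacement $o(1)$. In the same way, once the angle comes within $2\rho^2$ of $B$ after $\sigma$, the time $\tau$ follows after a time $o(1)$ and a displacement $o(1)$.

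To prove (b), start on the unit circle. Until the angle is within $2\rho^2$ of $A$ we have $|r-1|\le2\rho$, so $\theta_t$ converges uniformly in probability to $Y_t$ driven by $W_\theta$. The exit time from an interval is almost surely a continuous functional of $Y$. By the preceding paragraph, $(\sigma,\theta_\sigma)\to(T,Y_T)$ in law.

After $\sigma$ the radius stays in $[\rho/2,2\rho]$ until the angle is within $2\rho^2$ of $B$. The angular variance rate is at least $\e/(2\rho^2)$, so this takes less than time $\rho$, from any initial angle. Optional stopping of $\theta_t-t$ shows that from $b-\delta+o(1)$ the ends $b$ and $b-\ell$ are approached with probabilities tending to $1-p$ and $p$. The strong Markov property gives (b).

For (a), note that $\cL r^2\ge4\e$ for $r<\rho$, and that $\cL r^{-1}\ge M/2$ for $r>2$ whenever $h\ge M/2$ there. So from any point the ring $\rho\le r\le2$ is reached in mean time $o(1)$. By optional stopping of $\theta_t-t$, the mean time until $\sigma$ occurs or the angle hits $A$ is then at most $\ell$. With probability at least $3/4$ this time is at most $4\ell$, and $\tau$ follows within $o(1)$. Thus $\sup_z\mathbb P_z(\tau>5\ell)\le1/2$. The Markov property gives $\mathbb P_z(\tau>5\ell n)\le2^{-n}$, and hence (a).

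For (c) I use reflection coupling \cite{LR} in the box $|r-1|<1/4$, $|\theta|<\delta/2$, where $H=1$. In this paragraph $o(1)$ refers to $s_0\to0$, uniformly in $M$. Since $(r-1)G\le0$, It\^o's formula for $(r-1)^2$ shows that a path started on the circle moves by $o(1)$ in time $o(1)$. Start one copy from $0$ at time $0$ and the other from $\theta$ at time $s$. From time $s$, drive their radii by opposite noises. The radial drift is decreasing in $r$ and independent of $\theta$, so the distance between the radii is dominated by a Brownian motion started at $o(1)$. They therefore meet in time $o(1)$. Then use equal radial and opposite angular noises. The angular difference is a martingale started at $o(1)$ with variance rate $8\e/r^2$, so it also vanishes in time $o(1)$. With probability $1-o(1)$ the copies merge before leaving the box, which proves (c).

Finally, approximate $h$ in $C^1(\{r\le5\})$ by a polynomial, average it over the $k$ rotations, and add $(r/4)^{2d}$ with $d$ large. The resulting $h_N$ is as close to $h$ in $C^1(\{r\le3\})$ as we wish, and $h_N\ge M/2$ for $r\ge2$. Property 1 persists, because the map of radii on $[0,2]$ has only the two hyperbolic fixed points $0$ and $1$. By Girsanov's theorem we can also make the laws of the two processes, up to time $N$ and exit from $r\le3$, differ by at most $1/N$ in total variation. Together with the bound for $r>2$, this preserves (a)--(c). \hfill$\square$

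\medskip\noindent\emph{The characteristic equation.} Assume $4C\e\le1/(10\ell)$ and work in the half-plane $\re\lambda>-2C\e$. By (a), $e^{-\lambda\tau}$ is uniformly bounded in mean square there. By symmetry we may treat separately the sectors $j=0,\dots,k-1$ of functions with $F(\theta+\ell)=e^{ij\ell}F(\theta)$. On the bounded Borel functions of one sector, with the supremum norm, define
\[
K_\lambda F(\theta)=\E_\theta\bigl[e^{-\lambda\tau}F(\theta_\tau)\bigr].
\]

Eigenfunctions of $\cL$ correspond one-to-one to fixed vectors of $K_\lambda$. Indeed, if $\cL Q=\lambda Q$, optional stopping gives $Q(z)=\E_z[e^{-\lambda\tau}F(\theta_\tau)]$, where $F$ is the restriction of $Q$ to the unit circle. Conversely, let $F=K_\lambda F$ and define $Q$ by this formula. Then $Q(z)=\E_z[e^{-\lambda\sigma}Q(z_\sigma)]$ for $r>\rho$. For $r<1$ the same identity holds with the hitting time of the unit circle in place of $\sigma$, because $F=K_\lambda F$. So $\cL Q=\lambda Q$ in both regions, and they cover the plane.

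Let $e_j(\theta)=e^{ij\theta}$, $\Pi F=F(0)e_j$, and $R=K(I-\Pi)$ with $K=K_\lambda$. By (c) and the Cauchy--Schwarz inequality, $(I-\Pi)KF$ is small near $B$, uniformly for $\|F\|\le1$. By (b), $\theta_\tau$ concentrates near $B$, uniformly in the starting angle. Hence $\|RK\|\to0$ as $N\to\infty$, uniformly in $\lambda$, and so $\|R^2\|\to0$. Therefore $(I-R)^{-1}$ exists, is analytic in $\lambda$, and is uniformly bounded. We obtain
\begin{equation}\label{fact}
(I-R)^{-1}(I-K)F=F-F(0)F_\lambda,\qquad F_\lambda:=(I-R)^{-1}Ke_j=Ke_j+o(1).
\end{equation}
The eigenvalues in sector $j$ are thus the zeros of $D_N(\lambda)=1-F_\lambda(0)$. Each has a single eigenfunction, equal to $F_\lambda$ on the circle.

A simple zero gives an algebraically simple eigenvalue in its sector. For if $(\cL-\lambda)\tilde Q=Q$, then $e^{-\lambda t}(\tilde Q-tQ)(z_t)$ is a martingale. Stopping it at $\tau$ gives $(I-K_{\lambda+x})(F+x\tilde F)=O(x^2)$ for the restrictions $F,\tilde F$. Evaluating (\ref{fact}) at $\theta=0$ then gives $D_N'(\lambda)=0$.

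No zeros escape to high frequencies. If $|\im\lambda|\ge\pi/s_0$, take $s=\pi/|\im\lambda|$ in (c). Then $|1-e^{-\lambda s}|\ge1$, while $|(1-e^{-\lambda s})Ke_j(0)|\le\mathrm{const}\sqrt\eta$. For a small fixed $\eta$ this excludes a zero of $D_N$. There are also no eigenvalues with $\re\lambda>0$. On compact sets of $\lambda$, (a) and (b) give
\begin{equation}\label{lim}
F_\lambda(\theta)\to\E_\theta e^{-\lambda T+ijZ},\qquad D_N(\lambda)\to D(\lambda)=1-\E_0e^{-\lambda T+ijZ},
\end{equation}
uniformly in $\lambda$ and $\theta$. By Hurwitz's theorem it remains to find the zeros of $D$.

\medskip\noindent\emph{The spectrum.} Now let $\e$ be small. The first passage time $T^+$ of $Y$ from $0$ to $a$ satisfies
\[
\E_0e^{-\lambda T^+}=e^{-\mu a},\qquad \e\mu^2+\mu=\lambda,\qquad \re\mu>-1/(2\e).
\]
We have $T\le T^+$, with equality unless $Y$ first reaches $-\delta$, which has probability at most $e^{-\delta/\e}$. By Cauchy--Schwarz, uniformly in the half-plane,
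\begin{equation}\label{D}
D(\lambda)=1-\bigl[(1-p)e^{ij\ell}+p\bigr]e^{-\mu a}+O(e^{-\delta/(2\e)}).
\end{equation}
There are two cases.
\begin{enumerate}
\item If $j\ne0$, the bracket has modulus less than one and does not depend on $\e$. Since $|e^{-\mu a}|\le\E_0e^{2C\e T^+}\to1$, there are no zeros.
\item If $j=0$, the bracket equals one, and any zero has $\mu=iqn+O(e^{-\delta/(2\e)})$ with $n\in\Z$. The condition $\re\lambda>-2C\e$ bounds $n$, so $\lambda=iqn-\e q^2n^2+O(e^{-\delta/(2\e)})$. For $q^2n^2<C$, Rouch\'e's theorem on the circle $|\mu-iqn|=\e^2$ gives exactly one zero, which is simple.
\end{enumerate}
This proves property 2 for small $\e$ and $N$ large depending on $\e$.

By (\ref{lim}), the restriction of $Q_1$ to the circle tends to the $\ell$-periodic function $\E_\theta e^{-\lambda_1T}$. Take $\theta\in[-\delta,a]$ and let $\e\to0$. With probability tending to one, uniformly in $\theta$, either $T=a-\theta+o(1)$, or else $T=o(1)$ and $\theta=-\delta+o(1)$. Up to $o(1)$, the variable $e^{-\lambda_1T}$ equals $e^{iq\theta}$ in the first case and $1$ in the second. Its distance from $e^{ik\theta}$ is then at most $(q-k)a+o(1)$ or $k\delta+o(1)$. Since $(q-k)a=k\delta=2\pi p<7p$, property 3 follows, and Theorem 1 is proved. \hfill$\square$

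\medskip
In Theorem 1 the vector field depends on the noise level. The second example is one fixed system, and it concerns the limit of vanishing noise itself. On the torus $(\theta,\phi)$ let
\begin{equation}\label{torus}
d\theta=[1+v(\phi)]\,dt,\qquad d\phi=f(\phi)\,dt+\sqrt{2\e}\,dW,\qquad f(\phi)=\tfrac12-\cos\phi .
\end{equation}
Here $v$ is smooth, positive on $(\pi/2,\pi)$ and zero elsewhere, and $\int v/f\,d\phi=2\pi/k$ with an integer $k\ge2$. Unlike the transversal angle of \cite{P}, $\phi$ does not rotate without noise. The hyperbolic cycle $\phi=\phi_0=-\pi/3$ attracts everything except the repelling cycle $\phi=\pi/3$. Its asymptotic phase is $\Theta=\theta$ for $\phi_0\le\phi<\pi/3$, and $\Theta=\theta+\int_\phi^{5\pi/3}v/f$ for $\pi/3<\phi\le5\pi/3$. Noise causes rare passages over the threshold $\pi/3$. Let $J$ be the stationary probability current of $\phi$, and put $S=\int v^2/f^3\,d\phi$.

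\medskip\noindent\textbf{Theorem 2.} \emph{Fix $C>4k^2S$ not of the form $Sn^2$. For all sufficiently small $\e$, the backward operator of (\ref{torus}) has one eigenvalue with $\re\lambda\ge-C\e J$ for each $n\in k\Z$ with $Sn^2<C$, and no others. As $\e\to0$,}
\[
\im\lambda=n+o(J),\qquad \re\lambda=-\e JSn^2\,[1+o(1)].
\]
\emph{The eigenfunction is unique up to a factor and, suitably normalized, tends to $e^{in\Theta}$ uniformly in the basin.}
\medskip

Thus (\ref{torus}) is robustly oscillatory for all weak noise, with an exponentially large quality factor, and $\arg Q_1\to k\Theta$. The proof uses an energy and compactness argument of the kind developed for diffusions with a large drift \cite{FHPS}.

\medskip\noindent\emph{Proof.} The stationary density of $\phi$ is $P=Jm$, where
\[
m(\phi)=\frac1\e\int_\phi^\infty e^{[U(x)-U(\phi)]/\e}dx,\qquad U(x)=\sin x-\frac x2,\qquad fm-\e m'=1 .
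\]
Since $f\le3/2$, we have $m\ge2/3$. Define $\phi_*\in(\pi,5\pi/3)$ by $U(\phi_*)=U(7\pi/3)$. The arc $I=(\pi/3,\phi_*)$ contains the support of $v$. By Laplace's method, $m\to1/f$ locally uniformly on $I$, and $\e\ln m\to\max_{x\ge\phi}U(x)-U(\phi)$ uniformly on the circle. This limit is positive off $\bar I$ and has its only maximum at $\phi_0$. So $m$ is exponentially large near $\phi_0$, while $J$ and the mass of $P$ away from $\phi_0$ are exponentially small.

Put $\cE(w)=\int m|w'|^2$. For periodic $w$ with $w(\phi_0)=0$, Cauchy--Schwarz gives
\begin{equation}\label{hardy}
\sup|w|^2\le3\pi\,\cE(w),\qquad \int P|w|^2\le e^{-\kappa/\e}\,\cE(w)
\end{equation}
with some $\kappa>0$. The second bound uses the size of $m$ near $\phi_0$, and the first bound together with the smallness of $P$ elsewhere.

Separate variables by $Q=e^{in\theta}u(\phi)$ and write $\lambda=in+J\zeta$. The eigenvalue equation, multiplied by $m$, is
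\begin{equation}\label{ode}
\e(mu')'+u'+in\,vmu=\zeta Pu .
\end{equation}
Integration against $1$ and against $\bar u$ yields
\begin{equation}\label{ids}
\zeta\int Pu=in\int vmu,\qquad -\re\zeta\int P|u|^2=\e\,\cE(u).
\end{equation}

First take any sequence of eigenfunctions with $\e\to0$ and $\re\zeta=O(\e)$, where $n$ may vary. Normalize them by $\int P|u|^2=1$. Then $\cE(u)$ is bounded, and (\ref{hardy}) gives $|u(\phi_0)|\to1$. Rescale so that $u(\phi_0)=1$. Along a subsequence $u\to u_*$, uniformly and weakly in $H^1$. Since $m\to\infty$ off $\bar I$, we have $u_*=1$ outside $I$.

Test (\ref{ode}) with a fixed cutoff that equals $1$ near $\phi_0$ and vanishes on the support of $v$. Because $\int m|u'|\le(\cE(u)/J)^{1/2}$, this gives $\zeta=O(J^{-1/2})$. So the right side of (\ref{ode}) tends to zero locally uniformly on $I$, and
\[
\int(u'+in\,vmu)\chi\to0\qquad\text{for all }\chi\in C_c^\infty(I).
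\]
On $(\pi/3,\pi/2)$ this says $u_*'=0$, so $u_*(\pi/2)=1$. For $\chi\ge0$ supported just to the right of $\pi/2$, the integral $\int vmu\chi$ has a nonzero limit. Hence $n$ is bounded, and we may take it constant. Then $u_*'+in(v/f)u_*=0$ on $I$, so
\[
u_*(\phi)=u_n(\phi):=\exp\Bigl(-in\int_{\phi_0}^\phi v/f\Bigr),\qquad \phi_0\le\phi\le\phi_0+2\pi .
\]
The condition $u_*(\phi_*)=1$ forces $n\in k\Z$, and then $e^{in\theta}u_n=e^{in\Theta}$. The first identity in (\ref{ids}) gives $\zeta\to-\int u_n'=0$.

Conversely, fix $n\in k\Z$ and a large $\Lambda$. For $|\zeta|\le\Lambda$ solve (\ref{ode}) on $(\phi_0,\phi_0+2\pi)$ with $u=1$ at both ends. Put $u=u_n+w$. Since $fu_n'+invu_n=0$, integration against $\bar w$ gives
\[
\e\,\cE(w)+\re\zeta\int P|w|^2=\re\int(\e mu_n''-\zeta Pu_n)\bar w .
\]
By (\ref{hardy}), the left side is at least $\e\cE(w)/2$ for small $\e$. So the boundary problem has a unique solution, analytic in $\zeta$. As $m$ is bounded on the support of $u_n''$,
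\begin{equation}\label{w}
\cE(w)\le c\sup|w|+o(1)\,\cE(w)^{1/2},
\end{equation}
with $c$ independent of $\Lambda$. By (\ref{hardy}) again, $\cE(w)$ and $\sup|w|$ are bounded for small $\e$ by constants independent of $\Lambda$, and $\int Pu\to1$.

The derivatives of $u$ at the two ends agree exactly when $\zeta\int Pu-in\int vmu=0$. The second term is bounded independently of $\Lambda$. For large $\Lambda$, Rouch\'e's theorem therefore gives exactly one root in $|\zeta|<\Lambda$. At this root $\re\zeta=O(\e)$ by (\ref{ids}), so the first part of the proof gives $\zeta\to0$ and $\sup|w|\to0$. Now (\ref{w}) gives $\cE(w)\to0$, and hence $\cE(u)\to n^2S$. The second identity in (\ref{ids}) completes the proof. \hfill$\square$

\medskip
An additional independent noise of intensity $0<\e'\le\e J$ in $\theta$ makes (\ref{torus}) elliptic. It leaves the eigenfunctions unchanged and subtracts $\e'n^2$ from the eigenvalues, so robust oscillation and the limit $\arg Q_1\to k\Theta$ persist.

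In conclusion, competing rotations are not needed for the eigenfunction phase to fail. Conditions (i)--(iii) single out the most coherent observable, and when phase slips dominate phase diffusion this observable may have the wrong period and the wrong winding number. The examples do not contradict the usual weak-noise expansions \cite{TCDN}, which concern a fixed vector field with phase diffusion of order $\e$ on the cycle. Theorem 1 gives up the first of these assumptions and Theorem 2 the second. They show that conditions (i)--(iii) cannot replace either one, however large the quality factor.

\begin{thebibliography}{99}
\bibitem{SP} J. T. C. Schwabedal and A. Pikovsky, Phys. Rev. Lett. \textbf{110}, 204102 (2013).
\bibitem{CLT} A. Cao, B. Lindner, and P. J. Thomas, SIAM J. Appl. Math. \textbf{80}, 422 (2020).
\bibitem{TL} P. J. Thomas and B. Lindner, Phys. Rev. Lett. \textbf{113}, 254101 (2014).
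\bibitem{P} A. Pikovsky, arXiv:1501.02126; Phys. Rev. Lett. \textbf{115}, 069401 (2015).
\bibitem{Reply} P. J. Thomas and B. Lindner, arXiv:1504.01376; see also Phys. Rev. Lett. \textbf{115}, 069402 (2015).
\bibitem{PLT} A. P\'erez-Cervera, B. Lindner, and P. J. Thomas, Biol. Cybern. \textbf{116}, 219 (2022).
\bibitem{PGTL} A. P\'erez-Cervera, B. Gutkin, P. J. Thomas, and B. Lindner, \emph{A universal description of stochastic oscillators}, arXiv:2303.03198 (2023).
\bibitem{AF} S. B. Angenent and B. Fiedler, Trans. Amer. Math. Soc. \textbf{307}, 545 (1988).
\bibitem{BP} I. Ben-Ari and R. G. Pinsky, J. Funct. Anal. \textbf{251}, 122 (2007).
\bibitem{KW} M. Kolb and A. W\"ubker, arXiv:1101.2679 and arXiv:1101.3556 (2011).
\bibitem{LR} T. Lindvall and L. C. G. Rogers, Ann. Probab. \textbf{14}, 860 (1986).
\bibitem{FHPS} B. Franke, C.-R. Hwang, H.-M. Pai, and S.-J. Sheu, Trans. Amer. Math. Soc. \textbf{362}, 1325 (2010).
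\bibitem{TCDN} A. Tantet, M. D. Chekroun, H. A. Dijkstra, and J. D. Neelin, J. Stat. Phys. \textbf{179}, 1403 (2020).
\end{thebibliography}

\end{document}
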